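# A short entropy proof of Oberlin's X-ray estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of R. Oberlin's mixed-norm estimate for the X-ray transform at $p=(4d+3)/7$. The proof uses only elementary properties of differential entropy. It needs no weak-type reduction, two-ends reduction, induction on scales or pigeonholing. Repeating its one main step gives the conjectured estimates, up to endpoints, for all $p<1+(2-\sqrt2)(d-1)$ and $d\ge4$.

## 1. Introduction

Put $n=d-1$ and fix a ball $\Omega\subset\mathbb R^n$. For a function $f$ on $\mathbb R^d=\mathbb R^n\times\mathbb R$, let
$$Tf(\xi,x)=\int_0^1 f(x+t\xi,t)\,dt .$$
We study the inequality
$$\Big(\int_\Omega\Big(\int_{\mathbb R^n}|Tf(\xi,x)|^r\,dx\Big)^{q/r}d\xi\Big)^{1/q}\le C\|f\|_{L^p(\mathbb R^d)}.\tag{1}$$
Testing on small balls and thin tubes gives the necessary conditions
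$$1+\frac{d-1}r\ge\frac dp,\qquad \frac1q+\frac1r\ge\frac1p.\tag{2}$$
They are conjectured to be sufficient when $r<\infty$.

### Previous results

Drury [4] and Christ [2] proved the conjecture for $p\le(d+1)/2$. Wolff [12] and Łaba and Tao [8] proved estimates at $p=(d+2)/2$ with a Sobolev norm on the right. Building on the Kakeya maximal estimate of Katz and Tao [7], Oberlin proved the following.

**Theorem 1** ([10, Theorem 1.1]). *For $d\ge6$ and small $\epsilon>0$, inequality (1) holds with*
$$p=\frac{4d+3}7,\qquad q=\frac{4d+3}4-\epsilon,\qquad r=\frac{4d+3}3-\epsilon .$$

By a further argument he obtained (1) for $d\ge4$ with $r/p$ arbitrarily close to $1+\sqrt2$ and $q/p$ arbitrarily close to $1+\sqrt2/2$. In that result $p$ is not optimal, and it tends to infinity as the ratios approach their limits [10, Theorem 1.2].

Oberlin's is the only proof of Theorem 1 that I know. It has four stages:

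1. a reduction to a restricted weak-type estimate;
2. a two-ends reduction, proved by induction on scales;
3. a six-slice inequality, proved by popularity refinements;
4. a uniformization argument, which finds six separated slices satisfying an algebraic relation.

### What is new

We replace these stages by one entropy computation and a short duality argument. The same proof gives more.

**Theorem 2.** *Let $d\ge4$, $0<\alpha<2-\sqrt2$ and $1+\alpha n<p<\infty$. Then (1) holds with*
$$q=\frac p\alpha,\qquad r=\frac p{1-\alpha}.$$

*Deduction of Theorem 1.* Let $p=(4d+3)/7=1+4n/7$, and take any $r$ with $p<r<(4d+3)/3=7p/3$. Then $\alpha=1-p/r$ lies in $(0,4/7)$, so $p>1+\alpha n$. Theorem 2 gives (1) with $q=p/\alpha>(4d+3)/4$. Hölder's inequality on $\Omega$ gives every smaller $q$. ∎

In Theorem 2 the second condition in (2) is an equality, and $p>1+\alpha n$ is the strict form of the first. So Theorem 2 also contains [10, Theorem 1.2], with the optimal $p$ up to the endpoint. To my knowledge this is new in high dimensions. For the Kakeya maximal function, a slightly larger range is already known by polynomial methods (Hickman, Rogers and Zhang [6]; Zahl [13]). Those estimates are not known to imply (1).

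### Sources of the ideas

The pair of intersecting lines, the point $\nu$ in (8) and the recursion for $\alpha$ come from Katz and Tao [7, §3]. They also used a version without fixed slices for their Hausdorff dimension bound [7, §6]. Keeping track of parallel lines in their argument is Oberlin's idea. Entropy forms of sum-difference inequalities with fixed slopes go back to Ruzsa [11] and to Tao and Vu; see [5, 9]. The passage from entropy to norms is a mixed-norm form of the duality of Carlen and Cordero-Erausquin [1].

The simplification here is to treat the heights of the points as random variables that depend on the lines. Every Jacobian then enters through a single number, the mean logarithmic distance between two heights on a line. The heights never have to be separated or made to satisfy an equation.

## 2. Entropy and flags

If a random vector $X$ has density $\phi$, its entropy is $h(X)=-\mathbb E\log\phi(X)$. The conditional entropy $h(X\mid Y)$ is the average entropy of the conditional laws of $X$ given $Y$. We use four standard facts [3, Chapter 8].

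* **Gibbs' inequality.** $h(X)\le-\mathbb E\log\psi(X)$ for every probability density $\psi$.
* **Chain rule.** $h(X,Y)=h(Y)+h(X\mid Y)$, and likewise conditionally.
* **Monotonicity.** $h(X\mid Y)\le h(X\mid Y')\le h(X)$ if $Y'$ is a function of $Y$.
* **Change of variables.** $h(AX+b\mid Y)=h(X\mid Y)+\mathbb E\log|\det A|$ if the matrix $A$ and the vector $b$ are functions of $Y$, and $\log|\det A|$ is integrable.

Call $X\in\mathbb R^k$ *regular* if it has a density, finite entropy and $\mathbb E\log(1+|X|)<\infty$. Then the entropy of any block of its coordinates, given any disjoint block, is finite. Indeed, Gibbs' inequality with $\psi(u)=c(1+|u|)^{-k-1}$ excludes the value $+\infty$, and the chain rule then excludes $-\infty$. Every entropy below is of this kind after a change of variables, so subtracting entropies is legitimate.

A *line* is a pair $L=(\xi,x)\in\mathbb R^n\times\mathbb R^n$, and we write $L(t)=x+t\xi$. A *flag* is a bounded regular random vector $(L,t)$ with $t\in[0,1]$. Its marked point is $z=(L(t),t)$. Define
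$$H=h(L),\qquad M=h(x\mid\xi),\qquad \Lambda=h(t\mid L),\qquad B=h(\xi\mid z),\qquad S=h(z)-\Lambda .$$
Informally, these are the logarithmic sizes of the family of lines, a parallel subfamily, the marked part of a line, the bush of lines through a point, and a horizontal slice.

We have $h(\xi,z)=h(L,t)=H+\Lambda$. Also $B\le h(\xi)=H-M$ and $h(t)\ge\Lambda$. These give, in turn,
$$B=H-S,\qquad M\le S,\qquad h(L(t)\mid t)\le S.\tag{3}$$

Fix a real number $N>n$. Constants $C$ may depend on $n$, $N$ and $\alpha$, but never on the flag. Let $K(\alpha)$ be the statement that every flag satisfies
$$\alpha(H+N\Lambda)\le S+(2\alpha-1)M+C.\tag{4}$$

**Proposition 3.** *If $n\ge3$, then $K(\alpha)$ holds for $0<\alpha<2-\sqrt2$.*

We prove this in Section 3 and deduce Theorem 2 in Section 4.

## 3. Proof of Proposition 3

### Two points on a line

Given a flag, let $\mu_L$ be the conditional law of $t$ given $L$. Given $L$, choose $t_0,t_1$ independently with law $\mu_L$. Put
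$$R=\mathbb E\log|t_1-t_0|\le0,\qquad \rho=\frac nN R,$$
and define $\delta>0$ by $1-3\delta=n/N$.

The function $\psi(u)=\frac{\delta}{4|u|}e^{-\delta|\log|u||}$ is a probability density on $\mathbb R$. So Gibbs' inequality gives, for regular real $X$,
$$h(X)\le\mathbb E\Big(\log|X|+\delta\big|\log|X|\big|\Big)+C.\tag{5}$$
Consequently
$$\Lambda=h(t_1-t_0\mid L,t_0)\le h(t_1-t_0)\le(1-\delta)R+C\le\rho+C.\tag{6}$$
In particular, $R$ is finite.

For fixed $t_0,t_1$, the map $L\mapsto(L(t_0),L(t_1))$ has Jacobian $|t_1-t_0|^n$. The mean logarithm of this Jacobian is $nR=N\rho$. Hence
$$H+2\Lambda+N\rho=h\big(L(t_0),t_0,L(t_1),t_1\big)\le2h(z)=2S+2\Lambda .$$
By (6), $H+N\Lambda\le2S+C$. This is $K(1/2)$.

### Two lines through a point

**Lemma 4.** *If $\frac12\le\alpha\le1-\frac1N$, then $K(\alpha)$ implies $K\big(\frac2{4-\alpha}\big)$.*

*Proof.* Let $(L,t_0)$ be a flag. Let $(L',t_0)$, with $L'=(\xi',x')$, be a conditionally independent copy of it given the marked point. Thus $L'(t_0)=L(t_0)$. Given $(L,L',t_0)$, choose $t_1,t_2,t_3$ independently, with laws $\mu_L,\mu_L,\mu_{L'}$ respectively.

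The four triples
$$(L,t_0,t_1),\qquad(L,t_0,t_2),\qquad(L,t_1,t_2),\qquad(L',t_0,t_3)$$
all have the law considered in the previous subsection. By the chain rule and (3), the bounded vector $W=(L,t_0,\xi',t_1,t_2,t_3)$ has entropy
$$h(W)=(H+\Lambda)+B+3\Lambda=2H-S+4\Lambda.\tag{7}$$

Define
$$\theta=\frac{t_1-t_2}{t_1-t_0},\qquad s=\theta\,(t_3-t_0).$$
Both are nonzero almost surely. All the geometry of the proof lies in the two expressions
$$\nu:=L(t_2)+s\xi'=(1-\theta)L(t_1)+\theta L'(t_3).\tag{8}$$
They agree because each equals $L(t_0)+(t_2-t_0)\xi+s\xi'$.

The three differences of heights occurring in $s$ have the same law. Therefore
$$\mathbb E\log|\theta|=0,\qquad \mathbb E\log|s|=R,\qquad \mathbb E\big|\log|s|\big|\le-3R.$$

Set $U=(t_0,t_2,s,\nu)$. The vector $(L,t_1,U)$ is obtained from $W$ by the substitutions $t_3\mapsto s$ and then $\xi'\mapsto\nu$. Their Jacobians $|\theta|$ and $|s|^n$ have integrable logarithms, and $s,\nu$ have finite logarithmic moments. So $(L,t_1,U)$ is regular. By (5),
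$$h(s)\le(1-3\delta)R+C=\rho+C.\tag{9}$$

For almost every $u$, the pair $(L,t_1)$ conditioned on $U=u$ is a flag. Apply $K(\alpha)$ to it, substitute $S=H-B$, and average over $u$. This gives
$$B^*+\alpha N\Lambda^*\le(1-\alpha)H^*+(2\alpha-1)M^*+C,\tag{10}$$
where
$$M^*=h(x\mid\xi,U),\quad H^*=h(L\mid U),\quad \Lambda^*=h(t_1\mid L,U),\quad B^*=h(\xi\mid L(t_1),t_1,U).$$
We estimate these four terms.

**(a) $M^*\le M$.** This is monotonicity.

**(b) $H^*\le S+M-N\rho$.** By the first expression in (8), $U$ and $L(t_2)$ determine $\xi'$. Since $L(t_0)=x'+t_0\xi'$,
$$\begin{aligned}
H^*+N\rho&=h\big(L(t_2),L(t_0)\mid U\big)\\
&\le h(L(t_2)\mid t_2)+h(x'+t_0\xi'\mid\xi',t_0)\le S+M.
\end{aligned}$$
The last step uses (3) and $h(x'\mid\xi',t_0)\le h(x'\mid\xi')=M$.

**(c) $\Lambda^*\ge2\Lambda-\rho-C$.** Let $Y=(L,\xi',t_0,t_2)$. By the first expression in (8), $(L,U)$ and $(Y,s)$ determine each other. Also
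$$h(t_1,s\mid Y)=h(t_1,t_3\mid Y)+\mathbb E\log|\theta|=2\Lambda .$$
So $\Lambda^*=h(t_1\mid Y,s)=2\Lambda-h(s\mid Y)\ge2\Lambda-h(s)$. Now use (9).

**(d) $B^*\ge2H-3S+2\Lambda+(N-2)\rho-C$.** Let
$$Z=\big(L(t_1),t_1,\;L'(t_3),t_3,\;t_0,t_2\big).$$
By the second expression in (8), $Z$ determines $(L(t_1),t_1,U)$. Hence
$$B^*\ge h(\xi\mid Z)=h(\xi,Z)-h(Z).$$
For fixed $\xi,t_0,\dots,t_3$, the map
$$(x,\xi')\mapsto\big(L(t_1),L'(t_3)\big)=\big(x+t_1\xi,\;x+t_0\xi+(t_3-t_0)\xi'\big)$$
has Jacobian $|t_3-t_0|^n$. So $h(\xi,Z)=h(W)+N\rho$. On the other hand, by (6),
$$\begin{aligned}
h(Z)&\le h(L(t_1),t_1)+h(L'(t_3),t_3)+h(t_0-t_1)+h(t_2-t_1)\\
&\le2(S+\Lambda)+2\rho+C .
\end{aligned}$$
Together with (7), this proves (d).

All coefficients in (10) are nonnegative, so we may insert (a)–(d):
$$2H-3S+2\Lambda+(N-2)\rho+\alpha N(2\Lambda-\rho)\le(1-\alpha)(S+M-N\rho)+(2\alpha-1)M+C .$$
This rearranges to
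$$2(H+N\Lambda)+2\big((1-\alpha)N-1\big)(\rho-\Lambda)\le(4-\alpha)S+\alpha M+C .$$
We have $(1-\alpha)N\ge1$ by hypothesis, and $\rho-\Lambda\ge-C$ by (6). So the second term on the left can be dropped at the cost of changing $C$. Divide by $4-\alpha$. The result is $K(\alpha')$ for $\alpha'=2/(4-\alpha)$, because $2\alpha'-1=\alpha/(4-\alpha)$. ∎

### Conclusion

Let $\alpha_0=1/2$ and $\alpha_{j+1}=2/(4-\alpha_j)$. The sequence $\frac12,\frac47,\frac7{12},\dots$ increases to $2-\sqrt2$. Since $N>n\ge3$, we have $2-\sqrt2<\frac23<1-\frac1N$. So Lemma 4 gives $K(\alpha_j)$ for every $j$.

Inequality (4) can be written as
$$\alpha(H+N\Lambda-2M)\le S-M+C,$$
and $S-M\ge0$ by (3). Multiplying by $\beta/\alpha$ shows that $K(\alpha)$ implies $K(\beta)$ for $0<\beta<\alpha$. This proves Proposition 3. ∎

Theorem 1 needs only $\alpha_1=4/7$, that is, a single use of Lemma 4.

## 4. Proof of Theorem 2

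Define $N>n$ by $p=1+\alpha N$. Since $H=h(\xi)+M$ and $S=h(z)-\Lambda$, Proposition 3 says that every flag satisfies
$$\alpha h(\xi)+(1-\alpha)M+p\Lambda\le h(z)+C.$$
Dividing by $p$ gives
$$\frac1q\,h(\xi)+\frac1r\,h(x\mid\xi)+h(t\mid L)\le\frac1p\,h(z)+C.\tag{11}$$

By positivity of $T$ and monotone convergence, we may assume that $f$ is nonnegative, bounded and compactly supported. Put
$$g=Tf,\qquad G(\xi)=\|g(\xi,\cdot)\|_{L^r(\mathbb R^n)},\qquad A=\|G\|_{L^q(\Omega)}.$$
Thus $A$ is the left side of (1). It is finite, and we may assume $A>0$.

Choose $\xi\in\Omega$, then $x\in\mathbb R^n$, then $t\in[0,1]$, with the successive conditional densities
$$\frac{G(\xi)^q}{A^q},\qquad\frac{g(\xi,x)^r}{G(\xi)^r},\qquad\frac{f(x+t\xi,t)}{g(\xi,x)} .$$
With $L=(\xi,x)$ and $z=(x+t\xi,t)$, we have
$$\frac1q\,h(\xi)=\mathbb E\log\frac A{G(\xi)},\qquad\frac1r\,h(x\mid\xi)=\mathbb E\log\frac{G(\xi)}{g(L)},\qquad h(t\mid L)=\mathbb E\log\frac{g(L)}{f(z)}.\tag{12}$$

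The vector $(L,t)$ is bounded, so the three logarithms in (12) have integrable positive parts. The functions $G$, $g$ and $f$ are bounded. It follows successively that $\log G(\xi)$, $\log g(L)$ and $\log f(z)$ are integrable. Hence $(L,t)$ is a flag.

By (12), the left side of (11) telescopes to $\log A-\mathbb E\log f(z)$. Gibbs' inequality with $\psi=f^p/\|f\|_p^p$ gives
$$\frac1p\,h(z)\le\log\|f\|_p-\mathbb E\log f(z).$$
Therefore $\log A\le\log\|f\|_p+C$, which is (1). ∎
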